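\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\db}{\overline{\partial}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Boundaries of complete Hermitian manifolds]{A sharp embedding theorem for boundaries of complete Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact strongly pseudoconvex CR $3$-manifold is embeddable if it bounds a complete Hermitian surface on which $dd^c\omega$ is dominated at infinity by $\kappa$ times the Dirichlet form, with $\kappa<2$. No spectral gap and no K\"ahler condition is needed, and the result fails for $\kappa=2$. We also characterize the surfaces carrying such a metric. As applications, we compactify Hermitian manifolds of negative holomorphic sectional curvature, and we embed all strongly pseudoconvex hypersurfaces of compact complex surfaces.
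\end{abstract}

\maketitle

\section{Introduction}

A compact strongly pseudoconvex CR manifold is called embeddable if it has a smooth CR embedding in some $\C^N$. It then bounds a Stein space, by Harvey and Lawson \cite{HL}. Boutet de Monvel \cite{Bo} showed that embeddability is automatic in dimension at least five. In dimension three it can fail, as Rossi's example \cite{Ro} shows, and it is equivalent to the closedness of the range of $\db_b$ (Burns \cite{Bu}, Kohn \cite{Ko}). Other criteria are due to Brumberg and Leiterer \cite{BL}, Chanillo, Chiu and Yang \cite{CCY}, and Takeuchi \cite{Ta}.

Suppose that the CR manifold bounds a non-compact complex manifold $M$. One can then try to read embeddability from the geometry of $M$ at infinity. Marinescu and Dinh \cite{MD} proved it when the ends of $M$ are hyperconcave, that is, carry a smooth strictly plurisubharmonic function tending to $-\infty$. Marinescu and Yeganefar \cite[Theorem 1.1]{MY} proved it when $M$ has a complete Hermitian metric whose Dolbeault Laplacian is Fredholm on $(0,1)$-forms. They verified this spectral hypothesis for two classes of K\"ahler metrics. Following Siu--Yau \cite{SY} and Napier--Ramachandran \cite{NR}, they deduced that $M$ can be compactified if it is K\"ahler, has pinched negative curvature, and has finite volume away from the boundary \cite[Theorem 1.2]{MY}.

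Our aim is to replace the spectral gap by a sharp condition on $dd^c\omega$, and to compactify $M$ under this condition alone. Throughout, $M$ is a connected complex manifold of dimension $n\ge2$ with compact, nonempty, strongly pseudoconvex boundary. The boundary belongs to $M$, and \emph{near infinity} means outside a compact subset of $M$. We put $d^c=i(\db-\partial)$ and write psh for plurisubharmonic. A Hermitian metric $\omega$ is \emph{plurinegative} if $dd^c\omega\le0$ on every complex $2$-plane.

\begin{definition}
A \emph{pluripolar compactification} of $M$ is a holomorphic map $\pi:M\to S$ to a compact normal Stein space with smooth strongly pseudoconvex boundary, together with a compact set $K\subset\Int S$, such that:
\begin{enumerate}
\item[(a)] some negative psh function $\not\equiv-\infty$ on $\Int S$ equals $-\infty$ on $K$;
\item[(b)] $A=\pi^{-1}(K)$ is a nowhere dense analytic subset of $\Int M$;
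\item[(c)] $\pi:M\sm A\to S\sm K$ is a diffeomorphism, biholomorphic in the interior.
\end{enumerate}
\end{definition}

The main result concerns surfaces, the only case in which embeddability is in question.

\begin{theorem}\label{main}
For $n=2$ the following conditions are equivalent.
\begin{enumerate}
\item There are a complete Hermitian metric $\omega$ on $\Int M$, a compact set $L\subset M$ containing $\partial M$, and constants $\kappa<2$ and $C$, such that
\begin{equation}\label{H}
\int v^2\,dd^c\omega\le\kappa\int dv\wedge d^cv\wedge\omega+C\sup v^2
\end{equation}
for all real $v\in C_0^\infty(M\sm L)$.
\item $\Int M$ has a complete plurinegative metric.
\item Some negative psh function $\not\equiv-\infty$ on $\Int M$ tends to $-\infty$ at infinity.
\item $\partial M$ is connected and embeddable, and $M$ has a pluripolar compactification.
\end{enumerate}
The range $\kappa<2$ is optimal: there is a complete surface satisfying \eqref{H} with $\kappa=2$ and $C=0$ whose boundary is not embeddable.
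\end{theorem}

For $C=0$, integration by parts turns \eqref{H} into
\[
-\int v\,dd^cv\wedge\omega\ge\Big(1-\frac\kappa2\Big)\norm{dv}^2 .
\]
This compares the Chern Laplacian with the Dirichlet integral, and involves no lower bound by $\norm v^2$. Condition (1) holds for every complete pluriclosed metric. More generally, it holds when the positive part of $dd^c\omega$ is integrable near infinity. We do not claim that the Fredholm hypothesis of \cite{MY} implies (1), but both situations to which it is applied there satisfy (1). The implication $(3)\Rightarrow(4)$ removes smoothness and strictness from the filling theorem of \cite{MD}.

The compactification persists in higher dimensions.

\begin{theorem}\label{higher}
For every $n\ge2$, conditions {\rm(3)} and {\rm(4)} are equivalent. They hold if $\Int M$ has a complete Hermitian metric which is plurinegative near infinity.
\end{theorem}

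We give two applications. In the first, a curvature assumption makes the compactification algebraic.

\begin{theorem}\label{curved}
Suppose that $\Int M$ has a complete Hermitian metric of nonpositive holomorphic sectional curvature. If $n=2$, suppose also that one of the conditions of Theorem \ref{main} holds. Then:
\begin{enumerate}
\item[(i)] $M$ has a pluripolar compactification in which $K$ is the finite set $\Sing S$.
\item[(ii)] If the holomorphic sectional curvature is at most $-c<0$, there are a compact strongly pseudoconvex domain $D$ in a projective manifold, a compact divisor $E\subset\Int D$, and a proper modification $D\sm E\to M$. For $n=2$ this map can be chosen biholomorphic, and $E$ can be blown down to a finite set.
\end{enumerate}
\end{theorem}

For surfaces this contains \cite[Theorem 1.2]{MY}. The metric may be merely pluriclosed, only an upper bound on the holomorphic sectional curvature is used, and nothing is assumed on the volume. Two points remain open. For $n=2$ the additional assumption is necessary for the conclusion, but we do not know whether the curvature condition implies it. For $n\ge3$ we do not know whether the modification in (ii) can always be avoided.

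The second application uses Gauduchon's theorem \cite{Ga} that every compact complex surface has a metric with $dd^c\omega=0$.

\begin{theorem}\label{hyper}
Let $X$ be a compact complex surface or, more generally, a complex surface with a complete plurinegative metric. Then every compact connected strongly pseudoconvex real hypersurface of $X$ is embeddable.
\end{theorem}

Kato \cite{Ka} classified the compact surfaces containing a non-separating strongly pseudoconvex hypersurface which bounds a Stein space. By Theorem \ref{hyper}, this last hypothesis is always satisfied.

In \S2 we show that no Monge--Amp\`ere mass escapes to infinity, and use this to construct psh functions. In \S3 we construct plurinegative metrics, embed the boundary, and give the example with $\kappa=2$. The proofs of Theorems \ref{main} and \ref{higher} are completed in \S4. Theorems \ref{curved} and \ref{hyper} are proved in \S5 and \S6.

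\section{Plurisubharmonic functions at infinity}

As in \cite{MY}, $M$ is modelled near each boundary point on a closed strongly pseudoconvex domain of $\C^n$. Fix a smooth defining function $\phi:M\to(-\infty,0]$ such that $\{\phi\ge-3\}$ is a compact collar on which $\phi$ is strictly psh and has no critical point. Composing $\phi$ with convex increasing functions, we get two smooth psh functions:
\begin{itemize}
\item $g:M\to[-2,0]$, equal to $\phi$ on $\{\phi\ge-1\}$ and constant on $\{\phi\le-2\}$;
\item $\Phi:\Int M\to[0,\infty)$, zero on $\{\phi\le-1\}$, positive and strictly psh elsewhere, and equal to $-\log(-\phi)+\mathrm{const}$ near $\partial M$.
\end{itemize}
Adding $dd^c\Phi$ to a metric $\omega$ makes it complete at $\partial M$ and does not change $dd^c\omega$. If $\omega$ is complete on $\Int M$, the distance to the collar provides smooth functions $\chi_k:M\to[0,1]$ with compact support such that
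\begin{equation}\label{cutoff}
|d\chi_k|_\omega\le1/k,\qquad \chi_k=1\text{ on any given compact subset of $M$ for large }k .
\end{equation}

We use the calculus of Bedford and Taylor \cite{BT,BT2} for bounded psh functions, including the Chern--Levine--Nirenberg inequalities, the comparison principle, and the following facts. A star denotes upper semicontinuous regularization.
\begin{enumerate}
\item[(P1)] If a uniformly bounded sequence of psh functions $u_j$ increases and $u=(\lim u_j)^*$, then $\{u>\lim u_j\}$ is pluripolar in each coordinate ball. Products $u^0dd^cu^1\wedge\dots\wedge dd^cu^q$ are weakly continuous along such sequences.
\item[(P2)] For a relatively compact coordinate ball $B$, there is a psh function $\hat u\ge u$, the balayage of $u$, with $\hat u=u$ outside $\overline B$ and $(dd^c\hat u)^n=0$ in $B$.
\item[(P3)] $(dd^c\max(u,u'))^n=(dd^cu)^n$ on $\{u>u'\}$.
\end{enumerate}

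The next lemma is the only place where $\kappa<2$ is used. Its first estimate is a weighted version of the Oka inequality of Forn\ae ss and Sibony \cite{FS}. For the role of plurinegative metrics in extension problems, see Ivashkovich \cite{Iv}.

\begin{lemma}\label{flux}
Let $\omega$ be a complete metric on $\Int M$. Assume that $\omega$ is plurinegative near infinity, or that $n=2$ and \eqref{H} holds with $\kappa<2$. Let $h_j:\Int M\to[0,1]$ be an increasing sequence of psh functions, each vanishing near infinity, and let $h=(\lim h_j)^*$. Then
\[
\lim_{k\to\infty}\int d\chi_k\wedge d^ch\wedge(dd^ch)^{n-1}=0 .
\]
\end{lemma}

\begin{proof}
Put $\kappa=0$ in the first case. In the second we may assume $\kappa\ge0$. Choose $p\in(1,2)$ with $\kappa':=4-4/p>\kappa$. Let $\zeta:M\to[0,1]$ be smooth, equal to $1$ near infinity, and supported away from $\partial M$ in the region where the hypothesis holds. The constants $C_i$ below do not depend on $j$, $k$ or $\epsilon\in(0,1)$.

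For $t\in[0,1]$ put $v(t)=(t+\epsilon)^{p/2}-\epsilon^{p/2}\in[0,1]$ and $f=v^2$. Since $v\le\frac2p(t+\epsilon)v'$ and $(t+\epsilon)v''=\frac{p-2}2v'$, we have $f''\ge\kappa'v'^2$. Let $w=v(h_j)$ and $T=(dd^ch_j)^{n-2}$. The function $\zeta w$ has compact support in $\Int M$, so
\begin{multline*}
\int\zeta^2\big(f'(h_j)\,dd^ch_j+\kappa'\,dw\wedge d^cw\big)\wedge T\wedge\omega
\le\int\zeta^2\,dd^c(w^2)\wedge T\wedge\omega\\
=\int w^2\,T\wedge dd^c(\zeta^2\omega)\le\int(\zeta w)^2\,T\wedge dd^c\omega+C_1 .
\end{multline*}
Here the Chern--Levine--Nirenberg inequalities were used on the compact set $\supp d\zeta$. In the first case the last integral is nonpositive. In the second case $T=1$, and \eqref{H} applies by regularization to the bounded $W^{1,2}$ function $\zeta w$. As $\kappa<\kappa'$, the last integral is then at most $\kappa'\int\zeta^2dw\wedge d^cw\wedge\omega+C_2$. In both cases
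\[
\int\zeta^2f'(h_j)\,(dd^ch_j)^{n-1}\wedge\omega\le C_3 .
\]
Let $\epsilon\to0$, so that $f'(t)\to pt^{p-1}$. Then let $j\to\infty$, using (P1) and uniform approximation of $t^{p-1}$ by polynomials. This gives
\begin{equation}\label{one}
\int\zeta^2h^{p-1}(dd^ch)^{n-1}\wedge\omega\le C_3 .
\end{equation}

Since $n\ge2$, the current $(dd^ch_j)^{n-1}$ vanishes near infinity. Hence
\[
\int\zeta\,dd^c(h_j+\epsilon)^{3-p}\wedge(dd^ch_j)^{n-1}
=\int(h_j+\epsilon)^{3-p}\,dd^c\zeta\wedge(dd^ch_j)^{n-1}\le C_4 .
\]
By (P1) the same bound holds with $h$ in place of $h_j$ on the left. As $(3-p)(2-p)>0$, the chain rule yields
\begin{equation}\label{two}
\int\zeta\,(h+\epsilon)^{1-p}\,dh\wedge d^ch\wedge(dd^ch)^{n-1}\le C_5 .
\end{equation}
For large $k$ we have $\zeta=1$ on $\supp d\chi_k$. The Cauchy--Schwarz inequality, \eqref{cutoff} and \eqref{two} then give
\[
\Big|\int d\chi_k\wedge d^ch\wedge(dd^ch)^{n-1}\Big|^2
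\le\frac{C_5}{k^2}\int_{\supp d\chi_k}(h+\epsilon)^{p-1}(dd^ch)^{n-1}\wedge\omega .
\]
Letting $\epsilon\to0$ and using \eqref{one}, we bound the left side by $C_3C_5/k^2$.
\end{proof}

We now push the collar as far into $M$ as possible. The construction is modelled on the minimal kernel of Slodkowski and Tomassini \cite{ST}, and needs no hypothesis on $M$.

\begin{lemma}\label{corona}
There is a smooth psh function $\rho:\Int M\to[0,\infty)$ with the following properties.
\begin{enumerate}
\item[(a)] $\rho\to+\infty$ at $\partial M$, $\rho\to0$ at infinity, and $\rho$ is strictly psh on $U=\{\rho>0\}$. In particular $\rho:U\to(0,\infty)$ is proper.
\item[(b)] Let $P=\{\rho=0\}$, let $B\Subset\Int M$ be a coordinate ball, and let $w$ be psh near $\overline B$. If $w<0$ on $P\cap\partial B$, then $w\le0$ on $P\cap B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the set of smooth psh functions $v\ge0$ on $\Int M$ which tend to $0$ at infinity and are strictly psh on $\{v>0\}$. The union of the sets $\{v>0\}$, $v\in\mathcal V$, is the union of countably many of them, say $\{v_i>0\}$. If $\epsilon_i>0$ decreases fast enough, $\rho=\Phi+\sum\epsilon_iv_i$ satisfies (a). By construction, every element of $\mathcal V$ vanishes on $P$.

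Suppose that (b) fails, with $w(x)>0$ at some $x\in P\cap B$. After convolution and addition of a small multiple of $|z|^2$, we may take $w$ smooth and strictly psh. Let $\Theta$ be smooth and convex, zero on $(-\infty,0]$ and positive on $(0,\infty)$. Let $\xi\in C_0^\infty(B)$ be nonnegative and equal to $1$ near the compact set $P\cap B\cap\{w\ge0\}$. Then $\xi\Theta(w)$ is psh outside $\supp d\xi\cap\{w\ge0\}$, which is a compact subset of $U$. It is strictly psh at the points of $P$ where it is positive. So $\xi\Theta(w)+C\rho\in\mathcal V$ for large $C$. This function is positive at $x\in P$, a contradiction.
\end{proof}

We keep the notation $\rho$, $U$, $P$ from now on.

\begin{prop}\label{polar}
Assume that $\Int M$ has a metric as in Lemma \ref{flux}, or that condition {\rm(3)} holds. Then there is a negative psh function $\psi\not\equiv-\infty$ on $\Int M$ such that $\sup_{\{\rho<\epsilon\}}\psi\to-\infty$ as $\epsilon\to0$. In particular {\rm(3)} holds and $P$ is pluripolar.
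\end{prop}

\begin{proof}
Consider the relative extremal functions
\[
h_j=\sup\big\{v\text{ psh on }\Int M:\ v\le1,\ v\le0\text{ on }\{\rho<1/j\}\big\}.
\]
They are psh, because $\{\rho<1/j\}$ is open. They increase with $j$, and for a fixed large $a$ they all dominate $\max(1+a\phi,0)$. So each $h_j$ vanishes near infinity, and $h=(\lim h_j)^*$ takes values in $[0,1]$ and tends to $1$ at $\partial M$. By (P2), $(dd^ch_j)^n=0$ on $\{\rho>1/j\}$. By (P1), $(dd^ch)^n=0$ on $U$.

We claim that $(dd^ch)^n=0$ on all of $\Int M$. Take coordinate balls $B\Subset B'\Subset B''$, and let $\hat h$ be the balayage of $h$ in $B$. By (P1) there is a psh function $\tau<0$ on $B''$, not identically $-\infty$, which equals $-\infty$ on $P\cap\{h>0\}\cap B''$. For $\epsilon>0$, the function $w=\hat h+\epsilon\tau$ is negative on $P\cap\partial B'$. By Lemma \ref{corona}(b) it is nonpositive on $P\cap\overline{B'}$. Thus $w-\epsilon<h$ near $P\cap\overline{B'}$, and also outside $\overline B$. The comparison principle on $B'\sm P$, where $(dd^ch)^n=0$, gives $w-\epsilon\le h$ on $B'$. Letting $\epsilon\to0$ we find $\hat h=h$, which proves the claim.

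Next we show that $h\equiv1$. Let $0<\delta<1/3$. We shall choose a bounded psh function $u\le1-\delta$ such that $H=\max(h,u)$ satisfies $(dd^cH)^n=0$. Note that $H=h$ near $\partial M$.

If (3) holds with a function $\psi_0$, take $u=1-\delta+\delta g+\max(\delta\psi_0,-1)$. Then $H=h$ near infinity too, and Stokes' formula gives $\int(dd^cH)^n=0$.

If there is a metric as in Lemma \ref{flux}, take $u=1-\delta+\delta g$. Outside the collar $u$ is a constant $t\in(0,1)$, so there $H-t=(\lim\max(h_j-t,0))^*$. Stokes' formula gives
\[
\int\chi_k(dd^cH)^n=-\int d\chi_k\wedge\big(d^cH\wedge(dd^cH)^{n-1}-d^ch\wedge(dd^ch)^{n-1}\big).
\]
The right side tends to $0$, by Lemma \ref{flux} applied to $h_j$ and to $\max(h_j-t,0)$.

In both cases $(dd^cH)^n=0$, whereas $(dd^cu)^n\ge\delta^n(dd^c\phi)^n$ on $\{\phi>-1\}$. By (P3), $h\ge u$ almost everywhere on that set. Letting $\delta\to0$ and using the maximum principle, we obtain $h\equiv1$.

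Finally, choose a point $x$ with $h_j(x)\to1$, and a subsequence with $\sum_i(1-h_{j_i}(x))<\infty$. Then $\psi=-1+\sum_i(h_{j_i}-1)$ is psh, finite at $x$, and at most $-i$ on $\{\rho<1/j_i\}$.
\end{proof}

\section{Embedding of the boundary}

In this section $n=2$. We fix an exhaustion of $M$ by compact connected domains $D_i$ with smooth boundary which contain the collar.

\begin{prop}\label{metric}
Condition {\rm(3)} implies condition {\rm(2)}.
\end{prop}

\begin{proof}
Let $\psi$ be as in (3). Let $r:M\to[0,\infty)$ be smooth, proper and zero on the collar. Let $\beta$ be a Hermitian metric, smooth up to $\partial M$, with $|dr|_\beta\le1$.

\emph{Step 1.} For each $j\ge2$ we construct a smooth $(1,1)$-form $\omega_j\ge0$ with compact support in $\{r\ge j-1\}$, such that $\int|dd^c\omega_j|\le2^{-j}$ and every path from $\{r\le j\}$ to infinity has $\omega_j$-length at least $1/2$.

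Choose smooth functions $\zeta,\xi\ge0$ supported in $\{r\ge j-1\}$, such that $\zeta=1$ on $\{r\ge j\}$, $\xi=1$ on $\{j\le r\le j+1\}$, and $\supp\xi$ is compact. For $m\ge1$, the psh function $\max(1+\psi/m,0)$ is less than $1$ and vanishes on $\{r\ge R_m\}$ for some $R_m\ge m$. By \cite[Theorem 2]{BK}, on a relatively compact open set a bounded psh function is a decreasing limit of smooth functions whose $dd^c$ is at least $-o(1)\beta$. Apply this near $\{1/2\le r\le R_m+1\}$. By Dini's theorem the convergence is uniform on $\{R_m\le r\le R_m+1\}$. Compose a late approximation with a smooth convex function which vanishes near $0$, has slope in $[0,1]$, and is uniformly close to the identity on $[0,1]$. Extend the result by zero.

This produces smooth functions $u_m:\{r>1/2\}\to[0,1]$, zero on $\{r\ge R_m\}$, with
\[
u_m\to1\ \text{ in }L^1_{\rm loc},\qquad dd^cu_m\ge-\xi_m\beta .
\]
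Here $\xi_m$ is a positive multiple, as small as we please, of a compactly supported cut-off function equal to $1$ on $\{r\le R_m\}$. We arrange that $\xi_m\to0$ uniformly and $\int|dd^c(\zeta\xi_m\beta)|\to0$. The nonnegative forms
\[
dd^cu_m+\xi_m\beta\quad\text{and}\quad dd^c(u_m^2)+2\xi_m\beta\ \ge\ 2\,du_m\wedge d^cu_m
\]
tend to $0$ weakly, hence in $L^1_{\rm loc}$. So $du_m$, $dd^cu_m$ and $dd^c(u_m^2)$ tend to $0$ in $L^1_{\rm loc}$. Put
\[
\omega_j=\zeta\big(dd^c(u_m^2)+2\xi_m\beta\big)+\xi(1-u_m)\beta .
\]
Then
\[
dd^c\omega_j=dd^c\zeta\wedge dd^c(u_m^2)+2dd^c(\zeta\xi_m\beta)+dd^c\big(\xi(1-u_m)\beta\big)
\]
has total mass at most $2^{-j}$ for large $m$.

Follow a path to infinity from its last point in $\{r\le j\}$. If $u_m\le1/2$ along it, the last term of $\omega_j$ gives length at least $1/2$ while $r$ goes from $j$ to $j+1$. Otherwise $u_m$ drops from a value above $1/2$ to $0$, and the first term gives length at least $1/2$.

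\emph{Step 2.} Let $(\eta_i)$ be a locally finite partition of unity with compact supports. For sufficiently small $\epsilon_i>0$, the metric
\[
\omega'=\sum_i\epsilon_i\eta_i\beta+\sum_j\omega_j
\]
satisfies $\int|dd^c\omega'|<\infty$. Every tail of a path to infinity has $\omega'$-length at least $1/2$, so such a path has infinite length. Choose a smooth positive volume form $\mu\ge dd^c\omega'$ of finite mass. It suffices to find a smooth $f\ge0$ on $\Int M$ with $dd^c(f\beta)=-\mu$, for then $\omega'+f\beta+dd^c\Phi$ is complete and plurinegative.

The elliptic operator $\mathcal Lv=dd^cv\wedge\beta$ has no term of order zero. So the Dirichlet problem on $D_i$ is uniquely solvable for $\mathcal L$, and hence for its adjoint. Let $\nu\ge0$ be a smooth $4$-form with compact support in $\Int M$. For large $i$, solve
\[
dd^c(f_i\beta)=-\mu,\qquad \mathcal Lv_i=-\nu\quad\text{in }D_i,\qquad f_i=v_i=0\quad\text{on }\partial D_i .
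\]
Then $\int f_i\nu=\int v_i\mu$. By the maximum principle the $v_i$ are nonnegative and increase with $i$. Since $\nu$ is arbitrary, the same is true of the $f_i$.

The $v_i$ are uniformly bounded. Indeed, they attain their maxima on $\supp\nu$. If these maxima were unbounded, a subsequence of $v_i/\max v_i$ would converge, by the Schauder estimates, to a solution of $\mathcal Lv=0$ which vanishes on $\partial M$ and has an interior maximum equal to $1$. This contradicts the strong maximum principle. As $\mu$ has finite mass, $f_i$ therefore converges in $L^1_{\rm loc}$. The limit $f$ solves $dd^c(f\beta)=-\mu$, and it is smooth by ellipticity.
\end{proof}

To embed the boundary we use harmonic extensions. Takeuchi \cite{Ta} used them in a compact K\"ahler filling to show that embeddable CR manifolds have nonnegative Paneitz operator. The idea of deriving closed range from a positivity property of this kind comes from \cite{CCY}, where positive Webster curvature is also assumed.

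\begin{lemma}\label{extension}
Assume condition {\rm(2)}. Then every $u\in C^\infty(\partial M,\C)$ has a smooth extension $\tilde u$ to $M$ such that $\alpha=\db\tilde u$ satisfies
\[
\operatorname{Re}\int_{\partial M}\overline\alpha\wedge d\alpha\le0 .
\]
\end{lemma}

\begin{proof}
Change the metric $\omega$ on the collar so that it is smooth up to $\partial M$. Solve $dd^cu_i\wedge\omega=0$ in $D_i$, with $u_i=u$ on $\partial M$ and $u_i=0$ on the rest of $\partial D_i$. Then $|u_i|\le\max|u|$. A subsequence converges smoothly on compact subsets of $M$ to an extension $\tilde u$ with $dd^c\tilde u\wedge\omega=0$.

Let $\zeta\ge0$ be smooth, zero on the collar and equal to $1$ near infinity. The function $|u_i|^2$ vanishes to second order on $\partial D_i\sm\partial M$. Hence
\[
2\int_{D_i}\zeta\,|du_i|^2dV=\int_{D_i}\zeta\,dd^c|u_i|^2\wedge\omega=\int_{D_i}|u_i|^2\,dd^c(\zeta\omega).
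\]
The right side is bounded above, since $dd^c(\zeta\omega)\le0$ near infinity. So $\alpha\in L^2(M)$.

The form $d\alpha=\partial\db\tilde u$ is primitive of type $(1,1)$, so $d\overline\alpha\wedge d\alpha=-|d\alpha|^2dV$. By Stokes' formula and \eqref{cutoff},
\begin{align*}
\operatorname{Re}\int_{\partial M}\overline\alpha\wedge d\alpha
&=\operatorname{Re}\int_Md\big(\chi_k^2\,\overline\alpha\wedge d\alpha\big)\\
&\le-\norm{\chi_kd\alpha}^2+\frac Ck\norm\alpha\,\norm{\chi_kd\alpha}\le\frac{C^2}{4k^2}\norm\alpha^2 .
\end{align*}
Now let $k\to\infty$.
\end{proof}

\begin{prop}\label{embed}
Condition {\rm(2)} implies that $\partial M$ is embeddable.
\end{prop}

\begin{proof}
Let $\theta=d^c\phi|_{\partial M}$. The form $\theta\wedge d\theta$ is positive for the boundary orientation, and we use it to define $L^2$ norms. Take a local admissible coframe with $d\theta=i\theta^1\wedge\theta^{\bar1}$. Indices $1,\bar1,0$ denote Tanaka--Webster covariant derivatives.

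With $u$ and $\alpha$ as in Lemma \ref{extension}, write $\alpha|_{\partial M}=a\theta^{\bar1}+b\theta$, so that $a\theta^{\bar1}=\db_bu$. The structure equations give
\[
d\alpha\equiv(a_1+ib)\,\theta^1\wedge\theta^{\bar1}+(a_0-b_{\bar1})\,\theta\wedge\theta^{\bar1}\pmod{\theta\wedge\theta^1},
\]
and therefore
\[
\overline\alpha\wedge d\alpha=\big(|b|^2-i\bar ba_1+i\bar aa_0-i\bar ab_{\bar1}\big)\,\theta\wedge d\theta .
\]
By the commutation formula, $ia_0$ equals $a_{1\bar1}-a_{\bar11}$ plus a curvature multiple of $a$. Integrating by parts, we obtain
\[
\int_{\partial M}\overline\alpha\wedge d\alpha=\norm{b-ia_1}^2+\norm{a_{\bar1}}^2-2\norm{a_1}^2+O(\norm a^2).
\]
Lemma \ref{extension} now gives $\norm{a_{\bar1}}^2\le2\norm{a_1}^2+C\norm a^2$, with $C$ independent of $u$. We have $a_1=-\square_bu$, where $\square_b=\db_b^*\db_b$. H\"ormander's estimate \cite{Ho} bounds a Sobolev norm $\norm a_s$, $s>0$, by a multiple of $\norm{a_1}+\norm{a_{\bar1}}+\norm a$. Thus
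\begin{equation}\label{sub}
\norm{\db_bu}_s\le C'\big(\norm{\square_bu}+\norm{\db_bu}\big),\qquad u\in C^\infty(\partial M).
\end{equation}

On a compact manifold, all powers of a symmetric first order operator are essentially self-adjoint on smooth sections \cite{Ch}. Applied to $\db_b+\db_b^*$, this shows that \eqref{sub} holds on the whole domain of $\square_b$. Let $\mathcal E$ be the spectral subspace of $\square_b$ for the interval $(0,1]$. On $\mathcal E$ the operator $\db_b$ is injective and $\norm{\square_bu}\le\norm{\db_bu}$. By \eqref{sub} and Rellich's lemma, $\db_b\mathcal E$ is finite dimensional, and so is $\mathcal E$. Hence the spectrum of $\square_b$ misses some interval $(0,\epsilon)$, and $\db_b$ has closed range. By \cite{Bu,Ko}, $\partial M$ is embeddable.
\end{proof}

For $\kappa=2$, on the other hand, inequality \eqref{H} puts no restriction on the boundary.

\begin{prop}\label{sharp}
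For every surface $M$, the interior of the strip $M'=\{-1<\phi\le0\}$ has a complete Hermitian metric which satisfies \eqref{H} on $M'$ with $\kappa=2$ and $C=0$.
\end{prop}

\begin{proof}
Put $s=1+\phi$ and $\ell=-\log s$, so that the infinity of $M'$ is $s\to0$. For small $s$ define
\[
\omega=F(s)\,ds\wedge d^cs+G(s)\,dd^cs,\qquad F=\frac1{4s^2\ell^2},\quad G=\frac1{s\ell}.
\]
Since $\int_0\sqrt F\,ds=\infty$, this extends to a complete metric on $\Int M'$. Let $\nu=ds\wedge d^cs\wedge dd^cs$. This is a positive volume form, and $(dd^cs)^2=m\nu$ with $m$ bounded. A direct computation gives
\[
dd^c\omega=\big(G''-F'+m(G'-F)\big)\nu .
\]
For a real test function $v$ supported where $s$ is small, and a function $q(s)$, Stokes' formula gives
\begin{align*}
0&\le\int G\,(dv-qv\,ds)\wedge(d^cv-qv\,d^cs)\wedge dd^cs\\
&=\int G\,dv\wedge d^cv\wedge dd^cs+\int v^2\big((Gq)'+Gq^2+mGq\big)\nu .
\end{align*}
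Take $2q=1/s-G'/G$ and use $\omega\ge G\,dd^cs$. We find
\[
2\int dv\wedge d^cv\wedge\omega-\int v^2dd^c\omega\ge\int v^2W\nu,
\]
where
\[
W=\frac G{2s^2}-\frac{G'^2}{2G}+F'+m\Big(F-\frac Gs\Big)=\frac1{2s^3\ell^2}+O(s^{-2}).
\]
This is positive for small $s$.
\end{proof}

\section{Compactification by pluripolar sets}

We return to arbitrary $n\ge2$. An embeddable $\partial M$ has a normal Stein filling $S$, the disjoint union of the fillings of its components. The identification of the boundaries extends to a biholomorphism of collars, and $\Sing S$ is finite \cite{HL,AS}. We also use the Hartogs theorem of Andreotti and Grauert \cite{AG}: since $\rho:U\to(0,\infty)$ is proper and strictly psh, the restriction map
\begin{equation}\label{hartogs}
\mathcal O(\{0<\rho<T\})\longrightarrow\mathcal O(\{t<\rho<T\}),\qquad0<t<T\le\infty,
\end{equation}
is bijective.

\begin{prop}\label{compact}
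If condition {\rm(3)} holds and $\partial M$ is embeddable, then {\rm(4)} holds. Moreover, $\pi$ maps $U$ biholomorphically onto the complement of a compact subset of $\Int S$.
\end{prop}

\begin{proof}
Let $\psi$ be given by Proposition \ref{polar}. Regard $\Int S$ as a closed analytic subset of $\C^N$. For large $t$, the identification of the collars is an embedding $\pi:\{\rho>t\}\to\Int S$. By \eqref{hartogs} it extends to a holomorphic map $U\to\Int S$.

Fix $T\in(t,\infty)$. If a component $f$ of $\pi$ omits a value $c$ on $\{t<\rho<T\}$, then \eqref{hartogs} applied to $1/(f-c)$ shows that $f$ omits $c$ on $\{0<\rho<T\}$. So $\pi$ is bounded there, and it extends holomorphically across the closed pluripolar set $P$. We obtain $\pi:M\to S$. Its image is connected and meets every component of $S$, so $S$ and $\partial M$ are connected. Since $|\pi|$ is bounded on $\{\rho<T\}$ and tends to $\infty$ at $\partial M$, there is an open neighborhood $V$ of $\partial M$ such that
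\begin{equation}\label{single}
\pi^{-1}(\pi(x))=\{x\}\qquad\text{for }x\in V .
\end{equation}

Let $A$ be the analytic set of points which are not isolated in their fiber. It misses $V$, so it is nowhere dense, and it has no isolated points. If $A$ met $U$, the strictly psh function $\rho$ would attain a maximum on $A\cap U$, which is impossible. Thus $A\subset P$. As $S$ is normal, $\pi$ is open on $M\sm A$.

Suppose that $\pi(x)=\pi(y)$ for distinct $x,y\in M\sm A$. By openness we can move these points so that $\psi(x)$ and $\psi(y)$ are finite and $\pi$ is locally biholomorphic at both. In particular $x,y\in U$. Let $Z$ be the irreducible component through $(x,y)$ of
\[
\{(x',y')\in U\times U:\pi(x')=\pi(y')\}.
\]
It has dimension $n$ and is not contained in the diagonal. By \eqref{single} and irreducibility, no point of $Z$ has a coordinate in $V$. Hence the function
\[
(\psi+\rho)(x')+(\psi+\rho)(y')
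\]
has compact superlevel sets on $Z$, and attains a finite maximum there. This is impossible, because it is strictly psh. So $\pi$ is injective on $M\sm A$, and by normality it is a biholomorphism onto an open set $S\sm K$. If a point of $A$ were mapped into $S\sm K$, approximating it by points of $M\sm A$ would contradict the continuity of the inverse map. Therefore $A=\pi^{-1}(K)$.

The set $K_1=\Int S\sm\pi(U)$ is compact and contains $K$. When a point of $\pi(U)$ approaches $K_1$, the value of $\rho$ at its preimage tends to $0$. So $\psi\circ\pi^{-1}$, extended by $-\infty$ on $K_1$, is a negative psh function on $\Int S$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{higher}]
By Proposition \ref{polar}, condition (3) follows from (1) when $n=2$. In any dimension it follows from the existence of a complete metric which is plurinegative near infinity. For $n=2$, Proposition \ref{metric} gives $(3)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ is trivial.

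Assume (3). Then $\partial M$ is embeddable, by Propositions \ref{metric} and \ref{embed} if $n=2$, and by \cite{Bo} if $n\ge3$. Proposition \ref{compact} gives (4).

Conversely, assume (4), and let $\psi_S\not\equiv-\infty$ be a negative psh function with $\psi_S=-\infty$ on $K$. As $x$ tends to infinity in $M$, all cluster points of $\pi(x)$ lie in $K$. So $\psi_S\circ\pi$ satisfies (3).

Finally, Rossi's non-embeddable sphere \cite{Ro} is a strongly pseudoconvex hypersurface in a complex surface. Proposition \ref{sharp}, applied to a collar on its pseudoconvex side, shows that $\kappa=2$ cannot be allowed.
\end{proof}

\section{Compactification of manifolds with negative curvature}

Let $M$ satisfy the hypotheses of Theorem \ref{curved}. By the theorem of Griffiths \cite{Gri} and Shiffman \cite{Sh}, a holomorphic map from a domain of $\C^n$ to $\Int M$ extends to the envelope of holomorphy of the domain.

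There are a compact normal Stein space $S$ with boundary $\partial M$, a compact set $K\subset\Int S$, and a biholomorphism $\pi:U\to\Int S\sm K$. For $n=2$ this is Proposition \ref{compact}. For $n\ge3$ it is the theorem of Rossi \cite{Ro} and Andreotti--Siu \cite[Proposition 3.2]{AS}, by which the concave end of $\rho:U\to(0,\infty)$ has a normal Stein completion. As in \cite{MY}, $S$ is a domain in a larger Stein space with isolated singularities \cite{He}. In particular we may regard $S$ as a compact subset of some $\C^N$. By Lempert's theorem \cite{Le}, a neighborhood of $S$ is also an open subset of a projective variety.

\begin{proof}[Proof of Theorem \ref{curved}\,{\rm(i)}]
Clearly $\Sing S\subset K$. We prove the reverse inclusion; for a completely pluripolar $K$, compare \cite[\S4]{MD}. Put
\[
\tau_0(z)=|z|^2+\sum_{a\in\Sing S}\log|z-a|^2,
\]
and suppose that $t_0=\max_K\tau_0>-\infty$. The set $\partial K\cap\{\tau_0\ge t_0-1\}$ is compact and nowhere dense in the regular part of $S$. Make $\tau_0$ a Morse function near this set and move the critical points off it. This gives a small perturbation $\tau$, strictly psh on the regular part, whose maximum $t$ on $K$ is attained at a regular point $s$ with $d\tau(s)\ne0$.

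The map $\pi^{-1}$ is defined on the pseudoconcave side $\{\tau>t\}$. So it extends from that side to a holomorphic map $\sigma$ from a neighborhood of $s$ to $\Int M$. The zero set of the Jacobian of $\sigma$ is a hypersurface contained in $\{\tau\le t\}$. It cannot pass through $s$, since $\tau$ is strictly psh. Thus $\sigma$ is biholomorphic near $s$.

The point $x=\sigma(s)$ lies in $P$, for otherwise $\pi(x)=s\in K$. Near $x$, the strictly psh function $\tau\circ\sigma^{-1}$ is at most $t$ on $P$, because $\sigma(\{\tau>t\})\subset U$. Subtracting a small multiple of the squared coordinate distance to $x$, we get a psh function whose restriction to $P$ has a strict local maximum at $x$. This contradicts Lemma \ref{corona}(b). Hence $K=\Sing S$.

Now $\tau_0\circ\pi$, extended by $-\infty$ on $P$, is psh. So $P$ is pluripolar, the bounded map $\pi$ extends to $M$, and $P=\pi^{-1}(\Sing S)$ is analytic.
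\end{proof}

From now on the holomorphic sectional curvature is at most $-c$. By the Ahlfors--Schwarz lemma, holomorphic maps from the disc to $\Int M$ are uniformly Lipschitz for the Poincar\'e metric. Take a projective resolution of the variety containing $S$ which is an isomorphism over the regular part and whose exceptional divisor has simple normal crossings. Let $D$ and $\widetilde E$ be the preimages of $S$ and $\Sing S$. The inverse of $\pi$ is an open embedding $\sigma:D\sm\widetilde E\to M$ with dense image. The next lemma is a form of the extension theorem of Kwack and Kiernan (see \cite{Ki}).

\begin{lemma}\label{cluster}
If $\sigma$ has a cluster value $x\in M$ at a point $s\in\widetilde E$, then $\sigma$ extends holomorphically to a neighborhood of $s$.
\end{lemma}

\begin{proof}
Since $\pi(x)\in\Sing S$, we have $x\in\Int M$. Let $w$ be a chart centered at $x$ whose image is the ball of radius $4$. Choose coordinates centered at $s$ with $\widetilde E\subset\{z_1\cdots z_n=0\}$. Let $T_r$ be the torus $\{|z_1|=r_1,\dots,|z_n|=r_n\}$. By the Ahlfors--Schwarz lemma on the punctured disc, $\sigma(T_r)$ has diameter $O(\sum1/|\log r_i|)$. So if $\epsilon$ is small and $r\in(0,\epsilon)^n$, any $\sigma(T_r)$ which meets $\{|w|\le2\}$ lies in the chart and has coordinate diameter less than $1/2$.

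Consider the set of $r\in(0,\epsilon)^n$ for which $\sigma(T_r)\subset\{|w|\le2\}$ and the mean of $w\circ\sigma$ on $T_r$ has norm at most $1$. It is closed, and it is nonempty because $x$ is a cluster value. It is also open. Indeed, for such $r$ we have $|w\circ\sigma|<3/2$ near $T_r$, and the mean, being a Laurent coefficient, is locally constant. So this set is all of $(0,\epsilon)^n$, and Riemann's extension theorem applies to $w\circ\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curved}\,{\rm(ii)}]
Let $\Omega\subset D$ be the largest open set to which $\sigma$ extends. By Lemma \ref{cluster}, $\sigma:\Omega\to M$ is proper, so it is a proper modification.

Let $E_i$ be an irreducible component of $\widetilde E$, and let $E_i^\circ$ be the connected set of its points which lie on no other component. Near a point of $E_i^\circ$ take a polydisc in which $\widetilde E=\{z_1=0\}$. For fixed $z'$ and $z''$, the distance from $\sigma(z_1,z')$ to $\sigma(z_1,z'')$ is bounded independently of $z_1$. If $(0,z')\in\Omega$, completeness therefore gives a cluster value at $(0,z'')$, and so $(0,z'')\in\Omega$. It follows that either $E_i^\circ\subset\Omega$ or $E_i\cap\Omega=\varnothing$. Let $E$ be the union of the components of the second kind. On $D\sm E$ the map $\sigma$ is defined outside an analytic set of codimension at least two, hence everywhere by the Griffiths--Shiffman theorem. Thus $\Omega=D\sm E$.

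If $n=2$, then $\sigma$ is a finite composition of contractions of $(-1)$-curves disjoint from $E$. Performing these contractions on the ambient projective surface, we make $\sigma$ biholomorphic. The intersection matrix of $E$ is negative definite, so $E$ can be blown down to a finite set by Grauert's criterion \cite{Gra}.
\end{proof}

\section{Embedding of hypersurfaces of complex surfaces}

\begin{proof}[Proof of Theorem \ref{hyper}]
Let $\omega$ be a complete plurinegative metric on $X$; for compact $X$ it exists by \cite{Ga}. We may assume that $X$ is connected. The Levi form distinguishes the two sides of the hypersurface $Y$.

If $Y$ separates $X$, let $M$ be the closure of its pseudoconvex side. Otherwise, cut $X$ along $Y$. The result is a connected surface with one strongly pseudoconvex and one strongly pseudoconcave boundary component, both copies of $Y$. Take copies $X_0,X_1,\dots$ of this surface, and glue the pseudoconcave boundary of $X_i$ to the pseudoconvex boundary of $X_{i+1}$. This gives a connected surface $M$, which is one half of an infinite cyclic covering of $X$.

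In both cases $M$ has strongly pseudoconvex boundary $Y$, and the pull-back of $\omega$ is plurinegative and complete at infinity. Adding $dd^c\Phi$ gives condition (2) of Theorem \ref{main}. Hence $Y$ is embeddable.
\end{proof}

\end{document}
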